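# Three Maps Suffice in Concave Quadratic-form Optimal Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang asked what takes the place of Brenier's theorem in quadratic-form optimal transport (QOT). We give an answer for strongly concave costs, a class that contains the Gromov–Wasserstein cost $(|x-x'|-|y-y'|)^2$. For arbitrary marginals on Euclidean spaces of any dimensions, every local minimizer is concentrated on three Borel maps, two running in one direction and one in the other. The number three is optimal for the Gromov–Wasserstein cost. Between closed Riemannian manifolds finitely many maps suffice, and their number does not depend on the marginals. These results follow from a general criterion: a coupling that is extreme in a quantitative Hölder sense is concentrated on three maps. The criterion also applies to classic optimal transport after an arbitrarily small random perturbation of the cost.

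**MSC classification 2020**: 49Q22; 28A35; 62H05; 05C21

## 1 Introduction

Let $\Pi(\mu,\nu)$ be the set of couplings of two probability measures $\mu$ and $\nu$ on spaces $\mathfrak X$ and $\mathfrak Y$. Classic optimal transport (OT) minimizes a linear functional over this set. Its basic structural result is the theorem of Brenier (1991): for the squared Euclidean cost and an absolutely continuous $\mu$, the minimizer is induced by a map. Wang and Zhang (2025) introduced *quadratic-form optimal transport* (QOT), which is the problem

$$\text{to minimize}\quad Q(\pi)=\iint c(x,y,x',y')\,\mathrm d\pi(x,y)\,\mathrm d\pi(x',y')\qquad\text{subject to}\quad \pi\in\Pi(\mu,\nu).$$

They solved it on the real line for several families of costs; see also Wang and Zhang (2026). Many of their solutions lie on two graphs. Their first open problem asks for a general result of this kind, in the spirit of Brenier's theorem. The question is older in the following special case.

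**Matching metric spaces.** For $q>0$, consider the Gromov–Wasserstein (GW) cost

$$c(x,y,x',y')=\big(d_{\mathfrak X}(x,x')^q-d_{\mathfrak Y}(y,y')^q\big)^2. \tag{1.1}$$

The choice $q=1$ gives the distance between metric measure spaces studied by Mémoli (2011) and Sturm (2023). Sturm (Challenge 3.6) and Mémoli and Needham (2022) asked when its optimal couplings come from maps.

The known general answers concern $q=2$ on $\mathbb R^m\times\mathbb R^n$ and the related inner-product cost, where the linearized cost is a polynomial of a known form. For $q=2$, $m\ge n$, compact supports and absolutely continuous $\mu$, Dumont et al. (2025) showed that some minimizer lies on two graphs. Huang et al. (2026) showed that every minimizer is a map when $m>n$, and that this fails when $m=n$. For $q<2$, and so for the distance itself, the linearized cost depends on the whole unknown minimizer and no twist condition is available. We know of no earlier result that places these minimizers on finitely many, or even countably many, maps for general marginals.

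**Example 1.** Take $q=1$ and finitely supported marginals in Euclidean spaces. Then $Q$ is strictly concave on $\Pi(\mu,\nu)$, so every minimizer is an extreme point and its support is a bipartite forest; see Vayer (2026) for this circle of ideas. Root each tree and send every vertex to its parent. This gives maps $T:\mathfrak X\to\mathfrak Y$ and $S:\mathfrak Y\to\mathfrak X$ such that $y=T(x)$ or $x=S(y)$ on the support.

For general marginals, Hestir and Williams (1995) carried out this argument using the axiom of choice, but the resulting maps need not be measurable. The difficulty is real. Losert (1982) found an extreme coupling that is not concentrated on countably many graphs, and Kun (2021) found one whose conditional laws are atomless in both directions. Strict concavity alone therefore does not reach a measurable structure through extremality. Our main result obtains one from a quantitative form of concavity.

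**Theorem 1.** *Let $0<q<2$ and let $c$ be the GW cost (1.1).*

*(i) Let $\mu$ and $\nu$ be probability measures on $\mathbb R^m$ and $\mathbb R^n$ with finite moments of order $2q$. For every local minimizer $\pi$ there are Borel maps $T_1,T_2:\mathbb R^m\to\mathbb R^n$ and $S:\mathbb R^n\to\mathbb R^m$ such that*

$$y=T_1(x)\quad\text{or}\quad y=T_2(x)\quad\text{or}\quad x=S(y)\qquad\text{for $\pi$-a.e. }(x,y).$$

*(ii) Let $\mathfrak X,\mathfrak Y$ be closed Riemannian manifolds. For all marginals, every local minimizer is concentrated on finitely many Borel maps $\mathfrak X\to\mathfrak Y$ and $\mathfrak Y\to\mathfrak X$. Their number is bounded in terms of $\mathfrak X,\mathfrak Y$ and $q$.*

*(iii) For $q=1$, there are compactly supported Euclidean marginals whose minimizer is unique and is not concentrated on two Borel maps, whatever their directions.*

The theorem does not assert that Monge maps exist. No density is assumed, so both directions must be allowed. The same is true of the map/anti-map solutions known in classic OT under the subtwist condition (Ahmad et al. (2011)).

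Section 2 sets up the framework, and Section 3 lists costs to which it applies. Section 4 contains the main argument, which concerns couplings only and involves no cost. Section 5 applies it to QOT and to classic OT. Section 6 proves Theorem 1(iii) and shows that concavity cannot be dropped. Section 7 lists open questions, and the appendices contain the proofs of three technical lemmas. Table 1 summarizes the results.

| Cost function | Setting | Minimizers | Location |
|---|---|---|---|
| strongly concave, including (1.1) with $q<2$ | $\mathbb R^m,\mathbb R^n$ | three maps | Theorem 8(i) |
| (1.1) with $q<2$ | closed manifolds | finitely many maps | Theorem 8(ii) |
| classic OT, randomly perturbed cost | compact Euclidean sets | unique, three maps | Theorem 9 |
| (1.1) with $q=1$ | an example in $\mathbb R^{103}$ | unique, not two maps | Section 6.1 |
| $\lvert(x-x')(y-y')\rvert^{1/2}$ | uniform marginals | unique, has a density | Proposition 12 |

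*Table 1: Structure of minimizers.*

## 2 Framework

Unless stated otherwise, $\mathfrak X$ and $\mathfrak Y$ are either $\mathbb R^m$ and $\mathbb R^n$, or closed connected smooth Riemannian manifolds. We write $z=(x,y)$. A *box* is a product of two compact sets. The letter $C$ denotes positive constants that may change from line to line.

The marginals of a signed measure $\sigma$ on $\mathfrak X\times\mathfrak Y$ are $\sigma_1$ and $\sigma_2$, and $\sigma$ is *balanced* if both vanish. For a compactly supported $\sigma$ of total mass zero, let

$$W(\sigma)=\sup\Big\{\int f\,\mathrm d\sigma: f\text{ is 1-Lipschitz}\Big\}.$$

This is the 1-Wasserstein distance between $\sigma^+$ and $\sigma^-$.

A *graph* is a set $\{y=T(x)\}$ and an *antigraph* is a set $\{x=S(y)\}$, with $T$ and $S$ Borel.

**Definition 1.** A finite measure $\pi$ on $\mathfrak X\times\mathfrak Y$ is an *$(a,b)$-map* if it is concentrated on the union of $a$ graphs and $b$ antigraphs. It is *orientable* if there are sub-probability kernels $\tau$ from $\mathfrak X$ to $\mathfrak Y$ and $\kappa$ from $\mathfrak Y$ to $\mathfrak X$ such that

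$$\tau_x(\{y\})+\kappa_y(\{x\})\ge1\qquad\text{for $\pi$-a.e. }(x,y). \tag{2.1}$$

The kernels are randomized versions of the parent maps in Example 1.

**Fact 1.** An orientable measure is a $(2,1)$-map, and by symmetry also a $(1,2)$-map. Indeed, it is concentrated on the union of the Borel sets $\{\tau_x(\{y\})\ge1/2\}$ and $\{\kappa_y(\{x\})>1/2\}$. The first has at most two points over each $x$, and the second has at most one point over each $y$. The Lusin–Novikov theorem provides the Borel maps.

**Definition 2.** A compactly supported finite measure $\pi$ is *rigid* if there are $C,\gamma>0$ such that

$$W(\sigma)\le C\big(W(\sigma_1)+W(\sigma_2)\big)^\gamma \tag{2.2}$$

for every signed measure $\sigma$ of total mass zero with $|\sigma|\le\pi$.

A coupling is extreme exactly when the only balanced $\sigma$ with $|\sigma|\le\pi$ is zero. Rigidity adds a Hölder modulus to this property. It passes from $\pi$ to every smaller measure.

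We call a cost $c$ *admissible* for $(\mu,\nu)$ if the following conditions hold.

- The function $c(z,z')$ is continuous and symmetric.
- We have $|c|\le f(x)+g(y)+f(x')+g(y')$ for some continuous $f\in L^1(\mu)$ and $g\in L^1(\nu)$.
- For each $\pi\in\Pi(\mu,\nu)$, the linearized cost $\tilde c_\pi(z)=\int c(z,z')\,\mathrm d\pi(z')$ is Hölder continuous on every box.

A *local minimizer* minimizes $Q$ on a total variation neighbourhood in $\Pi(\mu,\nu)$. This includes global minimizers and local minimizers for the weak topology.

**Definition 3.** The cost $c$ is *strongly concave* on a box $K$ if there are $C,b>0$ such that

$$W(\sigma)^b\le-C\,Q(\sigma)$$

for every balanced $\sigma$ on $K$ with total variation at most $2$. Here $Q(\sigma)=\iint c\,\mathrm d\sigma\otimes\mathrm d\sigma$.

## 3 Examples of strongly concave cost functions

We write $\hat\sigma(\xi)=\int e^{i\xi\cdot z}\,\mathrm d\sigma(z)$, and $H^{-s}$ for the usual Sobolev space.

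**Fact 2.** Let $s$ be a positive integer. For measures $\sigma$ of mass zero and total variation at most $2$ on a fixed compact Euclidean set, or on a flat torus,

$$W(\sigma)\le C\|\sigma\|_{H^{-s}}^{1/(s+1)}.$$

To see this, cut off a Lipschitz test function and mollify it at scale $\varepsilon\le1$. This gives $W(\sigma)\le C\varepsilon+C\varepsilon^{-s}\|\sigma\|_{H^{-s}}$, and we optimize over $\varepsilon$.

**Example 2** (Euclidean GW cost). Let $0<q<2$ and

$$J_q(\sigma)=\iint|x-x'|^q|y-y'|^q\,\mathrm d\sigma\otimes\mathrm d\sigma .$$

For the cost (1.1) and a compactly supported balanced $\sigma$, we have $Q(\sigma)=-2J_q(\sigma)$. The function $|x|^q$ is a positive multiple of $\int(1-\cos\xi\cdot x)|\xi|^{-m-q}\,\mathrm d\xi$. Insert this in both factors of $J_q$. As $\sigma$ is balanced, only the product of the two cosines survives, and

$$J_q(\sigma)=C_{m,n,q}\iint\frac{|\hat\sigma(\xi,\eta)|^2}{|\xi|^{m+q}|\eta|^{n+q}}\,\mathrm d\xi\,\mathrm d\eta\ \ge\ C^{-1}\|\sigma\|^2_{H^{-(m+n+2)}}. \tag{3.1}$$

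The identity is the one behind distance covariance (Székely et al. (2007)). By Fact 2, $c$ is strongly concave on every box. It is admissible when the marginals have finite moments of order $2q$, because for $z_1,z_2$ in a box

$$|c(z_1,z')-c(z_2,z')|\le C|z_1-z_2|^{\min\{q,1\}}(1+|z'|^{2q}).$$

**Example 3** (Fused GW cost). Adding $\ell(x,y)+\ell(x',y')$ to a cost does not change $Q$ on balanced measures. For bounded Hölder $\ell$ it also preserves admissibility. This covers the fused problem of Vayer et al. (2020) with such a feature cost.

**Example 4** (Linear-exponential cost). Wang and Zhang (2025, Appendix C) studied $c=|y-y'|e^{-\lambda|x-x'|}$ on the line, with $\lambda>0$. Outside location-scale families they obtained its minimizers only numerically. The computation in Example 2 shows that $-Q(\sigma)$ is a positive multiple of $\iint|\hat\sigma|^2(\lambda^2+\xi^2)^{-1}\eta^{-2}\,\mathrm d\xi\,\mathrm d\eta$. So this cost is strongly concave on every box. It is admissible when $\nu$ has a finite first moment.

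On a manifold the GW cost need not be concave, but it is concave locally. Recall that a continuous symmetric kernel $A$ has *negative type* if $\iint A\,\mathrm d\sigma\otimes\mathrm d\sigma\le0$ whenever $\sigma$ has mass zero. The next lemma is a form of Gårding's inequality and is proved in Appendix A.

**Lemma 2.** *Let $0<q<2$. In normal coordinates at any point of a Riemannian manifold, the kernel $d(x,x')^q-\frac12|x-x'|^q$ has negative type on a sufficiently small closed ball.*

**Example 5** (Riemannian GW cost). A kernel of negative type has the form $a(x)+a(x')-A_0(x,x')$ with $A_0$ positive definite. If $A$ and $B$ have negative type and $\sigma$ is balanced, the Schur product theorem therefore gives

$$\iint A(x,x')B(y,y')\,\mathrm d\sigma\otimes\mathrm d\sigma=\iint A_0(x,x')B_0(y,y')\,\mathrm d\sigma\otimes\mathrm d\sigma\ge0 .$$

On a product of two balls from Lemma 2, it follows that $-Q(\sigma)\ge J_q(\sigma)/2$, with $J_q$ computed in coordinates. Hence (1.1) is strongly concave on a box around every point. It is admissible for all marginals, since it is Hölder continuous.

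## 4 Rigid couplings

**Theorem 3.** *Let $\pi$ be a finite measure on $\mathbb R^m\times\mathbb R^n$ whose restriction to every box is rigid. Then $\pi$ is orientable.*

The proof discretizes $\pi$ at a sequence of scales, which gives finite bipartite graphs $G_k\leftarrow G_{k+1}\leftarrow\cdots$. In this section the word "graph" has its combinatorial meaning. Rigidity forces each cycle of $G_{j+1}$ to cancel in $G_j$. As a result, a cycle of $G_j$ that is not contractible in $G_k$ has length at least $2^{j-k}$. The same cancellation lets us cut the measure, with small loss, into pieces of radius $O(j)$ in $G_j$. Seen from $G_k$, such pieces are trees, and we can root them as in Example 1.

### 4.1 Discretization and potentials

We write an edge of a bipartite graph as $ab$, with $a$ on the first side. Homomorphisms preserve the sides, and $\mathbf e_i$ denotes a coordinate vector.

**Definition 4.** A *potential* for a homomorphism $p:G'\to G$ of finite bipartite graphs is a map $U:V(G')\to\mathbb Z^{E(G)}$ such that

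$$U(a)-U(b)=\mathbf e_{p(ab)}\qquad\text{for every edge $ab$ of }G'.$$

Kun (2021) builds approximate potentials into a tower of finite graphs in order to force extremality. We go in the opposite direction, using a quantitative form of the duality of Lindenstrauss (1965). The point is that the sizes of consecutive grids are polynomially related.

Let $\pi$ be rigid with mass at most $1$, and put $D=m+n$. Choose an integer $h\ge2$ with $h\gamma\ge D+3$, and set $\varepsilon_j=2^{-h^j}$. For a fixed shift $\zeta\in[0,1]^D$, the *cells of level $j$* are the half-open cubes of the grid $\zeta+\varepsilon_j\mathbb Z^D$. These partitions are nested. Each cell is a product $a\times b$ of a cube in $\mathbb R^m$ and a cube in $\mathbb R^n$.

For a measure $\pi'\le\pi$, let $G_j(\pi')$ be the bipartite graph formed by the edges $ab$ for which $a\times b$ is a cell of level $j$ with positive $\pi'$-mass. Inclusion of cubes gives homomorphisms $G_{j+1}(\pi')\to G_j(\pi')$.

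**Lemma 4.** *For a suitable shift, there are restrictions $\pi^k$ of $\pi$ to Borel sets such that the mass of $\pi-\pi^k$ tends to $0$, and $G_{j+1}(\pi^k)\to G_j(\pi^k)$ has a potential whenever $j\ge k$.*

*Proof.* Let $L_j$ be the set of points within distance $\varepsilon_j^2$ of the boundary of their cell of level $j$. The average of $\pi(L_j)$ over $\zeta$ is at most $2D\varepsilon_j$. We can therefore fix $\zeta$ with $\sum_j\pi(L_j)<\infty$.

Fix a cell $i$ of level $j$. For an edge $e=ab$ of $G_{j+1}(\pi)$, put $w(e)=\pi(a\times b)$. Put $g_i(e)=1$ if $a\times b\subseteq i$, and $g_i(e)=0$ otherwise. Linear programming duality gives

$$\min_u\sum_{e=ab}w(e)\,|g_i(e)-u(a)+u(b)|=\max_\phi\sum_e g_i(e)\phi(e). \tag{4.1}$$

Here $u$ ranges over real functions on the vertices. The function $\phi$ is subject to $|\phi|\le w$ and to $\sum_{e\ni v}\phi(e)=0$ at every vertex $v$.

Given such a $\phi$, let $\sigma$ have density $\phi(e)/w(e)$ with respect to $\pi$ on the cell $e$. Then $|\sigma|\le\pi$, and the marginals of $\sigma$ vanish on all cubes of level $j+1$. Thus $W(\sigma_1)+W(\sigma_2)\le C\varepsilon_{j+1}$, and (2.2) gives $W(\sigma)\le C\varepsilon_j^{D+3}$. Testing against $\min\{1,\varepsilon_j^{-2}\operatorname{dist}(\cdot,i^c)\}$, we obtain

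$$\sum_e g_i(e)\phi(e)=\sigma(i)\le\pi(i\cap L_j)+C\varepsilon_j^{D+1}. \tag{4.2}$$

The minimum in (4.1) is attained by an integer-valued function $u_i$. Indeed, replacing $u$ by $\lfloor u+t\rfloor$, with $t$ uniform on $[0,1]$, leaves the expected objective unchanged.

Let $Z_j$ be the union of the cells $e=ab$ for which $g_i(e)\ne u_i(a)-u_i(b)$ for some $i$ of positive mass. There are $O(\varepsilon_j^{-D})$ such $i$, so (4.1) and (4.2) give $\pi(Z_j)\le\pi(L_j)+C\varepsilon_j$. This is summable. Let $\pi^k$ be the restriction of $\pi$ to the complement of $\bigcup_{j\ge k}Z_j$. For $j\ge k$, the functions $u_i$ with $i\in E(G_j(\pi^k))$ form the required potential. ∎

### 4.2 Two consequences of a potential

The first consequence is a version of the familiar growth of girth in iterated homology covers.

**Lemma 5.** *Let $G_k\leftarrow G_{k+1}\leftarrow\cdots$ be homomorphisms that have potentials. Every closed walk in $G_j$ of length less than $2^{j-k}$ has a contractible image in $G_k$.*

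*Proof.* The case $j=k$ is trivial. Assume the claim for $j$, and take a closed walk in $G_{j+1}$ of length less than $2^{j+1-k}$. The increments of the potential along the walk sum to zero. Hence its image in $G_j$ crosses each edge equally often in the two directions, and traces out a connected subgraph $H$ with fewer than $2^{j-k}$ edges.

By induction, every simple cycle of $H$ has a contractible image in $G_k$. Conjugates of simple cycles generate the fundamental group of $H$. So every closed walk in $H$ has a contractible image in $G_k$. ∎

Ball growing (Leighton and Rao (1999)) cuts any weighted graph with $N$ vertices into pieces of radius $O(\log N)$. In our setting this is $O(h^j)$, which is too large for Lemma 5. A potential improves the radius to $O(\log\log N)$, as measured in the target graph. The first step of the proof extracts an expander by a minimal choice, in the manner of Komlós and Szemerédi (1996).

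**Lemma 6.** *Let $p:G'\to G$ have a potential, and let $G'$ have $N$ vertices and positive edge weights of total at most $1$. For $0<\eta<1/2$, set*

$$\lambda=\frac{\eta}{\log_2(2N/\eta)},\qquad R=\frac{\log(2/\lambda)}{\log(1+\eta)}.$$

*Then $V(G')$ can be partitioned so that $p$ maps each class into a ball of radius $R$ in $G$, and the edges between different classes have total weight at most $7\eta$.*

*Proof.* Let $w(F,F')$ be the weight of the edges between two disjoint vertex sets. Let $\operatorname{vol}F$ be the sum of the weighted degrees in $G'$ of the vertices of $F$, so that $\operatorname{vol}F\le2$. Make each vertex of volume less than $\eta/N$ a class by itself. This cuts weight at most $\eta$.

Let $V$ be the set of vertices not yet assigned, and write $\partial F=w(F,V\setminus F)$ for $F\subseteq V$. We will find a nonempty $B\subseteq V$ that maps into a ball of radius $R$ and satisfies $\partial B\le3\eta\operatorname{vol}B$. Making $B$ a class and repeating then cuts further weight at most $6\eta$, which proves the lemma.

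*Step 1: an expanding set.* For nonempty $F\subseteq V$, put

$$\varphi(F)=\lambda\operatorname{vol}F\,\log_2\frac{2}{\operatorname{vol}F},\qquad\text{so that}\quad 0\le\varphi(F)\le\eta\operatorname{vol}F .$$

Since $\partial V=0$, there is an inclusion-minimal nonempty set $P\subseteq V$ with $\partial P\le\varphi(P)$. Split $P$ into nonempty sets $F$ and $F'$. We have $2w(F,F')=\partial F+\partial F'-\partial P$, and the binary entropy of $t$ is at least $2\min\{t,1-t\}$. Minimality therefore gives

$$w(F,F')>\tfrac12\big(\varphi(F)+\varphi(F')-\varphi(P)\big)\ge\lambda\min\{\operatorname{vol}F,\operatorname{vol}F'\}. \tag{4.3}$$

In particular, $P$ induces a connected subgraph. Moreover $\partial P-\partial F'\le\varphi(P)-\varphi(F')\le\varphi(F)$, and so

$$\partial F\le2w(F,P\setminus F)+\eta\operatorname{vol}F. \tag{4.4}$$

This also holds for $F=P$.

*Step 2: a heavy fibre.* For $i\in E(G)$, let $t_i\in\mathbb Z$ be a median of the coordinate $U_i$ on $P$ with respect to volume. Let $w_i$ be the weight of the edges inside $P$ that map to $i$. Along these edges $U_i$ changes by exactly one, and along all other edges inside $P$ it is constant.

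The sets $\{U_i>t_i\}$ and $\{U_i<t_i\}$ each contain at most half the volume of $P$. Their edge boundaries in $P$ are disjoint and map to $i$. By (4.3),

$$\lambda\operatorname{vol}\{v\in P:U_i(v)\ne t_i\}\le w_i. \tag{4.5}$$

Define the linear map $\operatorname{div}:\mathbb Z^{E(G)}\to\mathbb Z^{V(G)}$ by $\operatorname{div}\mathbf e_{ab}=\mathbf e_a-\mathbf e_b$, and let $t=(t_i)$. By Definition 4, the vector

$$\beta=\mathbf e_{p(v)}-\operatorname{div}(U(v)-t)$$

takes the same value at adjacent vertices $v$. Hence it is constant on $P$. Its coordinates sum to $1$, so $\beta_o\ne0$ for some vertex $o$ of $G$.

Let $B_0=P\cap p^{-1}(o)$. For $v\in P\setminus B_0$, the $o$-coordinate of $\operatorname{div}(U(v)-t)$ is $-\beta_o\neq0$. Thus $U_i(v)\ne t_i$ for some edge $i$ at $o$. Summing (4.5) over these edges gives

$$\lambda\operatorname{vol}(P\setminus B_0)\le\sum_{i\ni o}w_i\le\operatorname{vol}B_0 .$$

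Therefore $\operatorname{vol}B_0\ge\frac\lambda2\operatorname{vol}P$.

*Step 3: ball growing.* Let $B_r=\{v\in P:\operatorname{dist}_G(p(v),o)\le r\}$. The volumes of these sets lie between $\frac\lambda2\operatorname{vol}P$ and $\operatorname{vol}P$. So $\operatorname{vol}B_{r+1}\le(1+\eta)\operatorname{vol}B_r$ for some integer $0\le r\le R$. Every edge from $B_r$ to $P\setminus B_r$ ends in $B_{r+1}\setminus B_r$, and hence $w(B_r,P\setminus B_r)\le\eta\operatorname{vol}B_r$. By (4.4), the set $B=B_r$ is as required. ∎

### 4.3 Construction of the kernels

*Proof of Theorem 3.* We first show that for every $\delta>0$ there are Borel maps $T$ and $S$ with

$$\pi\big\{|y-T(x)|>\delta\ \text{ and }\ |x-S(y)|>\delta\big\}\le\delta. \tag{4.6}$$

After normalizing and restricting to a large box, we may assume that $\pi$ is rigid with mass at most $1$ and that $\delta<1$. In Lemma 4, take $k$ so large that the cubes of level $k$ have diameter at most $\delta$ and $\pi-\pi^k$ has mass at most $\delta/2$. Write $G_j=G_j(\pi^k)$, with edges weighted by $\pi^k$.

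Apply Lemma 6 to $G_{j+1}\to G_j$ with $\eta=\delta/14$. Here $N\le C\,2^{Dh^{j+1}}$, so $R=O(j)$ as $j\to\infty$. Fix $j$ with $2R+1<2^{j-k}$.

Consider a class $B$, and let $H$ be the subgraph of $G_j$ induced by a ball of radius $R$ that contains its image. A breadth-first spanning tree shows that the fundamental group of $H$ is generated by closed walks of length at most $2R+1$. By Lemma 5, the map $H\to G_k$ lifts to the universal cover of a component of $G_k$. This cover is a tree, and we choose a root in it.

Each $v\in B$ now has an image $\tilde v$ in a rooted tree. The parent of $\tilde v$ projects to a cube of level $k$ on the side opposite to $v$. Let $\psi(v)$ be the centre of that cube, or any point of that side if $\tilde v$ is the root.

If $ab$ is an edge inside $B$, then $\tilde a$ and $\tilde b$ are adjacent, so one is the parent of the other. Hence either $\psi(a)$ is within $\delta$ of every point of $b$, or $\psi(b)$ is within $\delta$ of every point of $a$. Set $T=\psi(a)$ on each cube $a$ and $S=\psi(b)$ on each cube $b$, and extend both maps by zero. The exceptional set in (4.6) has mass at most $\delta/2+7\eta=\delta$.

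Now let $T_l,S_l$ satisfy (4.6) with $\delta=1/l$. We use the fundamental theorem on Young measures (Ball (1989)), that is, weak-* compactness in the dual of $L^1(\pi_1;C_0(\mathbb R^n))$, where $\pi_1$ is the first marginal of $\pi$. It gives a subsequence and a sub-probability kernel $\tau$ such that

$$\int F(x,T_l(x))\,\mathrm d\pi_1\to\iint F(x,y')\,\tau_x(\mathrm dy')\,\mathrm d\pi_1\qquad\text{for all }F\in L^1(\pi_1;C_0(\mathbb R^n)).$$

Along a further subsequence, the maps $S_l$ give a kernel $\kappa$ in the same way.

Let $\chi_r(u)=(1-|u|/r)_+$ and let $E$ be a Borel set. Take $F(x,y')=\int\mathbf 1_E(x,y)\chi_r(y-y')\,\pi(\mathrm dy\mid x)$, and take the analogous test function for $S_l$. Then (4.6) yields

$$\int_E\Big(\int\chi_r(y-y')\,\tau_x(\mathrm dy')+\int\chi_r(x-x')\,\kappa_y(\mathrm dx')\Big)\mathrm d\pi\ge\pi(E).$$

As $E$ is arbitrary, the integrand is at least $1$ almost everywhere. Letting $r\downarrow0$ along a sequence gives (2.1). ∎

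## 5 The structure of minimizers

Rigidity follows from a growth condition on a linear functional.

**Lemma 7.** *Let $\pi\in\Pi(\mu,\nu)$, let $K$ be a box, and let $\ell$ be Hölder continuous on $K$. Suppose that, for some $C,b>0$,*

$$W(\pi'-\pi)^b\le C\int\ell\,\mathrm d(\pi'-\pi) \tag{5.1}$$

*for every $\pi'\in\Pi(\mu,\nu)$ that agrees with $\pi$ outside $K$. Then $\pi|_K$ is rigid.*

*Proof.* Let $\sigma$ have mass zero and $|\sigma|\le\pi|_K$, and put $\delta=W(\sigma_1)+W(\sigma_2)$. Changing the sign of $\sigma$ if needed, assume $\int\ell\,\mathrm d\sigma\le0$.

Glue $\sigma^+$ to optimal couplings between its two marginals and those of $\sigma^-$. This transports $\sigma^+$, at cost at most $\delta$, to a positive measure $\rho$ on $K$ that has the marginals of $\sigma^-$. Then $\pi'=\pi-\sigma^-+\rho$ belongs to $\Pi(\mu,\nu)$. If $\alpha\le1$ is the Hölder exponent of $\ell$, Jensen's inequality gives

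$$\int\ell\,\mathrm d(\pi'-\pi)=\int\ell\,\mathrm d\sigma+\int\ell\,\mathrm d(\rho-\sigma^+)\le C\delta^\alpha .$$

Hence $W(\sigma)\le W(\pi'-\pi)+\delta\le C\delta^{\alpha/b}+\delta$. Since $\delta$ is bounded, (2.2) follows. ∎

### 5.1 Strongly concave QOT

**Theorem 8.** *Let $c$ be admissible for $(\mu,\nu)$, and let $\pi$ be a local minimizer.*

*(i) If the spaces are Euclidean and $c$ is strongly concave on every box, then $\pi$ is orientable. In particular, it is both a $(2,1)$-map and a $(1,2)$-map.*

*(ii) If the spaces are closed manifolds and $c$ is strongly concave on a box neighbourhood of every point, then $\pi$ is an $(a,b)$-map, with $a$ and $b$ independent of $\mu,\nu$ and $\pi$.*

*Proof.* By local minimality there is $t>0$ such that, for all $\pi'\in\Pi(\mu,\nu)$ and $\sigma=\pi'-\pi$,

$$0\le Q(\pi+t\sigma)-Q(\pi)=2t\int\tilde c_\pi\,\mathrm d\sigma+t^2Q(\sigma).$$

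On any box $K$ where $c$ is strongly concave, this gives (5.1) with $\ell=\tilde c_\pi$. So $\pi|_K$ is rigid by Lemma 7. Part (i) follows from Theorem 3 and Fact 1.

For (ii), compactness provides Borel partitions $A_1,\dots,A_r$ of $\mathfrak X$ and $B_1,\dots,B_s$ of $\mathfrak Y$ such that each $A_i\times B_j$ lies in a product of bi-Lipschitz coordinate balls on which $c$ is strongly concave. These partitions do not depend on the marginals. By Theorem 3, each $\pi|_{A_i\times B_j}$ is a $(2,1)$-map. Maps with disjoint domains can be merged, so $\pi$ is a $(2s,r)$-map. ∎

Together with Examples 2 and 5, this proves parts (i) and (ii) of Theorem 1.

### 5.2 Classic OT with a typical cost function

A smooth cost on closed manifolds cannot satisfy the twist condition. McCann and Rifford (2016), following an idea of Mañé, proved that for fixed marginals a generic smooth cost nevertheless has a unique optimal plan. For a random cost we can also describe this plan.

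Let $\mathfrak X,\mathfrak Y$ be any compact Euclidean sets, such as embedded closed manifolds, scaled so that $\mathfrak X\times\mathfrak Y\subseteq[1/4,3/4]^D$. Let $\phi_1,\phi_2,\dots$ be the sines and cosines on $\mathbb R^D/\mathbb Z^D$, ordered by increasing frequency. Fix an integer $r\ge1$, a number $\varepsilon>0$ and a Hölder function $\ell_0$. Set

$$\ell=\ell_0+\sum_{k\ge1}a_k\omega_k\phi_k,\qquad a_k=\varepsilon k^{-r-2},$$

where the $\omega_k$ are independent and uniform on $[-1,1]$. The perturbation has $C^r$ norm $O(\varepsilon)$.

**Theorem 9.** *For any fixed $\mu,\nu$, almost surely the OT problem with cost $\ell$ has a unique minimizer, and this minimizer is a $(2,1)$-map.*

*Proof.* Fix $k$, and regard the optimal value as a function $V$ of $\omega_k\in\mathbb R$, with the other coefficients frozen. It is concave and $a_k$-Lipschitz, so $-V''$ is a positive measure of mass at most $2a_k$. Put

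$$M_k=\sup_{u>0}u^{-1}(-V'')([\omega_k-u,\omega_k+u]).$$

The Hardy–Littlewood inequality gives $\mathbb P(M_k>\lambda a_k)\le C/\lambda$. By the Borel–Cantelli lemma, almost surely there is a finite $M$ with $M_k\le Mk^2a_k$ for all $k$. On this event $V$ is differentiable at $\omega_k$.

Let $\pi'\in\Pi(\mu,\nu)$ have cost exceeding the optimum by $g$. For all real $u$,

$$V'(\omega_k)u-M_ku^2\le V(\omega_k+u)-V(\omega_k)\le g+u\,a_k\int\phi_k\,\mathrm d\pi' .$$

Hence $\big(a_k\int\phi_k\,\mathrm d\pi'-V'(\omega_k)\big)^2\le4M_kg$. Applying this also to a minimizer $\pi$, for which $g=0$, we obtain

$$\Big(\int\phi_k\,\mathrm d(\pi'-\pi)\Big)^2\le\frac{4M}{\varepsilon}k^{r+4}\int\ell\,\mathrm d(\pi'-\pi).$$

Multiply by $k^{-r-6}$ and sum over $k$. The frequency of $\phi_k$ is of order $k^{1/D}$, so the resulting left side controls the square of a negative Sobolev norm of $\pi'-\pi$. Fact 2 gives (5.1), and with it uniqueness. Lemma 7, Theorem 3 and Fact 1 complete the proof. ∎

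## 6 Sharpness

### 6.1 Two maps do not suffice

Laczkovich (1988) used an irrational rotation to construct a rectangle whose boundary contains no measurable matching. We embed an elliptic version of his example as an exact GW minimizer. Heavy atoms placed far away produce an almost bilinear cost, and extra coordinates smooth out the interaction of the remaining mass with itself. We have not tried to minimize the dimension.

Fix an angle $\theta$ with $|\sin j\theta|\ge1/(Cj)$ for all $j\ge1$, for example $\sqrt2$ times a half-turn. Let $P=[-1,1]\times[0,1]^{50}$. For $(s,\omega,t,\zeta)\in P\times P$, define

$$f(s,t)=s^2+t^2-2st\cos\theta-\sin^2\theta,\qquad \Delta=f(s,t)^2+|\omega-\zeta|^2 .$$

The roots of $f(\cos u,\cdot)$ are $\cos(u\pm\theta)$. Hence the zero set $\Gamma$ of $\Delta$ is parametrized injectively by

$$(u,\omega)\mapsto(\cos u,\ \omega,\ \cos(u-\theta),\ \omega), \tag{6.1}$$

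with $u$ on the circle. Let $\varrho$ be the image of the uniform law under (6.1).

Put $\Psi(t,\zeta)=(t,t^2,t^3,\zeta,t\zeta)\in\mathbb R^{103}$. On a product of two spaces, write $\simeq$ for equality up to a function of the first argument plus a function of the second. Expanding $\Delta$ gives

$$-\Delta\simeq\langle\Phi_0(s,\omega),\Psi(t,\zeta)\rangle$$

for a polynomial map $\Phi_0$. Its coordinates include $4s\cos\theta$ and $2\omega$, so it is bi-Lipschitz. Let $B$ be a closed ball containing the unit neighbourhoods of $\Phi_0(P)$ and $\Psi(P)$. The following two lemmas are proved in Appendix B.

**Lemma 10.** *There is $\eta>0$ with the following property. To each $g$ in $\mathcal G=\{g:\|g\|_{C^{40}(B\times B)}\le\eta\}$ one can assign a map $\Phi_g:P\to B$ and a function $\Delta_g$ on $P\times P$ such that*

$$\langle\Phi_g,\Psi\rangle+g(\Phi_g,\Psi)\simeq-\Delta_g,\qquad \Delta/2\le\Delta_g\le2\Delta .$$

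*The maps $\Phi_g$ are bi-Lipschitz and $C^{12}$ with uniform bounds, and they depend continuously on $g$ in the supremum norm.*

Let $\pi_g$ be the image of $\varrho$ under $\Phi_g\times\Psi$. Every coupling $\pi'$ of the marginals of $\pi_g$ is the image of a unique coupling $\varrho'$ of the marginals of $\varrho$.

**Lemma 11.** *Uniformly in $g\in\mathcal G$ and in $\pi'$, we have $J_1(\pi'-\pi_g)\le C\int\Delta\,\mathrm d\varrho'$.*

*Proof of Theorem 1(iii).* We work with finite measures, since normalization does not affect the claim. Minimizing $Q$ is the same as maximizing $J_1$. For a measure $\rho$, write $k_\rho(x,y)=\int|x-x'||y-y'|\,\mathrm d\rho(x',y')$.

*Step 1: the marginals.* Let $\alpha$ have atoms at the points $\pm R\mathbf e_i$ of $\mathbb R^{103}$. Choose their masses pairwise distinct in $[1/4,3/4]$, with opposite atoms having total mass $1$. We first fix $R$ large and then take $\varepsilon$ small.

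In the diagonal coupling of $\alpha$ with itself, split one atom $(a,a)$ into three atoms $(a,a_i)$, and split another atom $(b,b)$ into three atoms $(b_i,b)$. The new points are distinct and lie within $\varepsilon$ of the old ones. Call the result $\pi_A$.

For each atom $v$ of $\alpha$, we have $|x-v|-R=-\langle x,v/R\rangle+O(1/R)$ in $C^{40}(B)$. It follows that, on $B\times B$,

$$k_{\pi_A}\simeq\langle x,y\rangle+g_0(x,y)\qquad\text{with}\quad\|g_0\|_{C^{40}}\le\eta/2 .$$

Both marginals of $\pi_g$ give mass at most $Cr^{50}$ to any ball of radius $r$. The derivatives of $|x-x'||y-y'|$ of order at most $41$ are bounded by $C(1+|x-x'|^{-41}+|y-y'|^{-41})$. Hence $k_{\pi_g}$ is bounded in $C^{41}(B\times B)$, uniformly over $\mathcal G$. It also depends continuously on $g$ in the supremum norm.

For small $\varepsilon$, the map $g\mapsto g_0+\varepsilon k_{\pi_g}$ is therefore a continuous and compact self-map of $\mathcal G$. Schauder's theorem gives a fixed point $g$. Let $\pi^*=\pi_A+\varepsilon\pi_g$, and let $\mu,\nu$ be its marginals. By construction,

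$$k_{\pi^*}\simeq\langle x,y\rangle+g(x,y)\qquad\text{on }B\times B. \tag{6.2}$$

*Step 2: the heavy atoms stay in place.* As $\varepsilon\to0$ we have $Q(\pi^*)\to0$. Every weak limit point of minimizers is thus a coupling of $\alpha$ with itself of cost zero. Such a coupling is induced by a mass-preserving isometry, which is the identity because the masses are distinct.

A minimizer $\pi$ solves the classic OT problem with cost $\tilde c_\pi$, by the first-order condition. By the preceding paragraph, this cost converges locally uniformly to

$$\int\big(|x-v|-|y-v|\big)^2\,\mathrm d\alpha(v).$$

Divide each support into clusters: one near each atom of $\alpha$, and the part in $B$. Corresponding clusters have equal masses under $\mu$ and $\nu$. For small $\varepsilon$, the cost $\tilde c_\pi$ is at most $C$ between corresponding clusters and at least $R^2/C$ between different clusters, with $C$ independent of $R$.

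Any mass that $\pi$ sends between different clusters can be recoupled between corresponding ones, and for large $R$ this strictly lowers the linear cost. So there is no such mass. Near each atom of $\alpha$ one of the two clusters is a single point, which determines the coupling there. Hence $\pi=\pi_A+\varepsilon\pi'$, where $\pi'$ couples the marginals of $\pi_g$.

*Step 3: uniqueness.* By (6.2) and Lemmas 10 and 11,

$$J_1(\pi)-J_1(\pi^*)=-2\varepsilon\int\Delta_g\,\mathrm d\varrho'+\varepsilon^2J_1(\pi'-\pi_g)\le(-\varepsilon+C\varepsilon^2)\int\Delta\,\mathrm d\varrho' .$$

For small $\varepsilon$, optimality of $\pi$ forces $\int\Delta\,\mathrm d\varrho'=0$. Lemma 11 and (3.1) then give $\pi'=\pi_g$. So $\pi^*$ is the unique minimizer.

*Step 4: no two maps.* The split atoms show that $\pi^*$ is neither a $(2,0)$-map nor a $(0,2)$-map. Suppose that it is a $(1,1)$-map. Let $F$ and $F'$ be the sets of parameters $(u,\omega)$ whose images lie on the graph and on the antigraph. We ignore null sets, so $F\cup F'$ is the whole parameter space.

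The reflection $\iota:u\mapsto-u$ keeps $x$ and changes $y$, so $F\cap\iota F=\varnothing$. The reflection $\iota':u\mapsto2\theta-u$ keeps $y$ and changes $x$, so $F'\cap\iota'F'=\varnothing$. It follows that both sets have measure $1/2$, that $\iota F=F'$, and that $\iota'F'=F$.

Thus $F$ is invariant under the ergodic rotation $u\mapsto u+2\theta$, and its indicator depends only on $\omega$. This gives $\iota F=F$, a contradiction. ∎

### 6.2 A convex cost function with a diffuse minimizer

Let $\pi_{\rm arch}$ be the law of the first two coordinates of a uniform point on the unit sphere in $\mathbb R^3$; see Perlman and Wellner (2011). It has a density on the unit disc. By Archimedes' theorem, under this law $aX+bY$ is uniform on $[-r,r]$, where $r=\sqrt{a^2+b^2}$.

The next result shows that Theorem 1(i) fails if the GW cost with $q=1/2$ is maximized instead of minimized. For uniform marginals, it also solves the problem for the cost $\min\{|x-x'|,|y-y'|\}$, which Wang and Zhang (2025, Section 7) left open.

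**Proposition 12.** *Let $\mu=\nu$ be uniform on $[-1,1]$. Then $\pi_{\rm arch}$ is a minimizer for the cost $\min\{|x-x'|,\lambda|y-y'|\}$ for every $\lambda>0$. It is the unique minimizer for the cost $|(x-x')(y-y')|^{1/2}$.*

*Proof.* Let $Z,Z'$ be iid with quantile function $F^{-1}$. By the Cauchy–Schwarz inequality,

$$\mathbb E|Z-Z'|=2\int_0^1(2t-1)F^{-1}(t)\,\mathrm dt\le2\sqrt{\operatorname{Var}(Z)/3},$$

with equality for uniform laws. Apply this to $Z=X\pm\lambda Y$. The two variances have sum $2(1+\lambda^2)/3$ under every coupling. Since $\min\{|a|,|b|\}=|a|+|b|-(|a+b|+|a-b|)/2$, we get

$$\mathbb E\min\{|X-X'|,\lambda|Y-Y'|\}\ge\tfrac23\big(1+\lambda-\sqrt{1+\lambda^2}\big),$$

with equality under $\pi_{\rm arch}$. Optimality for the second cost follows from

$$\sqrt{|ab|}=\tfrac14\int_0^\infty\min\{|a|,\lambda|b|\}\lambda^{-3/2}\,\mathrm d\lambda .$$

Uniqueness holds because $J_{1/2}$ is strictly convex on $\Pi(\mu,\nu)$, by (3.1). ∎

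## 7 Conclusion

Strongly concave QOT has a structure theorem that needs no twist condition and no regularity of the marginals. For the Euclidean GW distance, the least number of maps that always suffices is exactly three. The following questions are not settled here.

(i) The example in Section 6.1 has singular marginals in high dimension. Do one graph and one antigraph suffice for positive densities in the plane?

(ii) On manifolds, our bound on the number of maps depends on the geometry. Is there an absolute bound when the marginals are the volume measures?

(iii) Our maps are only Borel. What regularity do they have when the marginals are smooth?

(iv) The negative of a Gaussian kernel is strictly concave, but its Fourier transform decays too fast for our method. Does Theorem 8 hold for such costs?

# Appendices

## A Omitted proofs of results from Section 3

*Proof of Lemma 2.* Let $m$ be the dimension. Near the origin, $d^2$ is smooth and vanishes to second order on the diagonal. By Taylor's formula,

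$$d(x,x')^2=\langle G(x,x')(x-x'),x-x'\rangle$$

with $G$ smooth and $G(0,0)=I$. For small $r>0$, write

$$r^{-q}d(rx,rx')^q=|x-x'|^q+a_r(x,x',x-x'),\qquad a_r(x,x',v)=\langle G(rx,rx')v,v\rangle^{q/2}-|v|^q .$$

The function $a_r$ is homogeneous of degree $q$ in $v$. For $|x|,|x'|\le3$ and $|v|=1$, it and each of its derivatives are $O(r)$.

Let $\chi$ be smooth, equal to $1$ on the ball of radius $2$, and supported in the ball of radius $3$. Expand in a Fourier series on $[-4,4]^{2m}$:

$$\chi(x)\chi(x')\chi(v)a_r(x,x',v)=\sum_{k,l}e^{ik\cdot x-il\cdot x'}b_{kl}(v).$$

Split $b_{kl}$ smoothly into dyadic pieces $|v|\asymp2^{-j}$. For every $M$, integration by parts bounds the Fourier transform of the $j$-th piece by

$$C_M\,r\,(1+|k|+|l|)^{-M}\,2^{-j(m+q)}(1+2^{-j}|\xi|)^{-m-3}.$$

Summing over $j$ gives $|\hat b_{kl}(\xi)|\le C_M\,r\,(1+|k|+|l|)^{-M}(1+|\xi|)^{-m-q}$.

Let $\sigma$ have mass zero on the closed unit ball. By Fourier inversion, the $(k,l)$ term contributes at most

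$$C\int|\hat b_{kl}(-\xi)|\,|\hat\sigma(\xi+k)|\,|\hat\sigma(\xi+l)|\,\mathrm d\xi$$

to $\iint a_r(x,x',x-x')\,\mathrm d\sigma\otimes\mathrm d\sigma$. Use the Cauchy–Schwarz inequality and $1+|\xi+k|\le(1+|k|)(1+|\xi|)$, and sum over $k,l$ with $M$ large. We obtain

$$\Big|\iint a_r\,\mathrm d\sigma\otimes\mathrm d\sigma\Big|\le Cr\int\frac{|\hat\sigma(\xi)|^2}{|\xi|^{m+q}}\,\mathrm d\xi=-C'r\iint|x-x'|^q\,\mathrm d\sigma\otimes\mathrm d\sigma .$$

When $C'r\le1/2$, this proves the lemma on the ball of radius $r$. ∎

## B Omitted proofs of results from Section 6

Let $T_j$ be the Chebyshev polynomials, so that $T_j(\cos u)=\cos ju$. Markov's inequality gives $|T_j^{(a)}|\le j^{2a}$ on $[-1,1]$ for $j\ge1$.

*Proof of Lemma 10.* Fix $(s,\omega)\in P$, and let $t_\pm\in[-1,1]$ be the roots of $f(s,\cdot)$. For $F\in C^4(P)$, let $p_3$ be the cubic Hermite interpolant of $F(\cdot,\omega)$ at the nodes $t_+,t_+,t_-,t_-$. Let $p_1$ be the linear interpolant of $\nabla_\zeta F(\cdot,\omega)$ at the nodes $t_+,t_-$. Repeated nodes are counted with multiplicity. Set

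$$IF(t,\zeta)=p_3(t)+\langle p_1(t),\zeta-\omega\rangle .$$

The interpolation remainders and Taylor's formula give

$$|F-IF|\le C\|F\|_{C^4}\big(f^2+|f||\zeta-\omega|+|\zeta-\omega|^2\big)\le C\|F\|_{C^4}\,\Delta. \tag{B.1}$$

As a function of $(t,\zeta)$, $IF$ is a constant plus $\langle L,\Psi\rangle$ for a unique $L\in\mathbb R^{103}$. When $F=g(x,\Psi(\cdot))$, call this vector $L_g(s,\omega,x)$.

By the integral formula for divided differences, $L_g$ is a $C^{37}$ function of $(t_+,t_-,\omega,x)$, and it is symmetric in $t_\pm$. With $s=\cos u$, it is thus a $C^{37}$ function of $(u,\omega,x)$ that is even in $u$. Expand it in the functions $\cos ju=T_j(s)$. After $a$ derivatives in $s$ and $b$ derivatives in $(\omega,x)$, the $j$-th term is $O(j^{2a+b-37}\|g\|_{C^{40}})$. This is summable for $a+b\le12$, so $\|L_g\|_{C^{12}}\le C\|g\|_{C^{40}}$.

For small $\eta$, the contraction principle and the implicit function theorem give a solution of

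$$\Phi_g(s,\omega)=\Phi_0(s,\omega)-L_g\big(s,\omega,\Phi_g(s,\omega)\big).$$

It depends continuously on $g$ and satisfies $\|\Phi_g-\Phi_0\|_{C^{12}}\le C\eta$. As $P$ is convex, the maps $\Phi_g$ are uniformly bi-Lipschitz for small $\eta$.

Finally, take $F=g(\Phi_g(s,\omega),\Psi(\cdot))$. Then

$$\langle\Phi_g,\Psi\rangle+g(\Phi_g,\Psi)\simeq\langle\Phi_0,\Psi\rangle+(F-IF)\simeq-\Delta+(F-IF).$$

By (B.1), the function $\Delta_g=\Delta-(F-IF)$ has the stated bounds for small $\eta$. ∎

*Proof of Lemma 11.* For $H\in C^6(P\times P)$, expand its restriction to $\Gamma$ as

$$H(\cos u,\omega,\cos(u-\theta),\omega)=a_0(\omega)+\sum_{j\ge1}\big(a_j(\omega)\cos ju+b_j(\omega)\cos j(u-\theta)\big).$$

The ordinary Fourier coefficients are $O(j^{-5}\|H\|_{C^6})$ in $C^1([0,1]^{50})$. The change of basis costs a factor $C/|\sin j\theta|\le Cj$. Hence $\|a_j\|_{C^1}+\|b_j\|_{C^1}\le Cj^{-4}\|H\|_{C^6}$.

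For $z=(s,\omega,t,\zeta)$, define

$$\mathcal DH(z)=H(z)-\sum_{j\ge0}a_j(\omega)T_j(s)-\sum_{j\ge1}b_j(\zeta)T_j(t).$$

This function vanishes on $\Gamma$ and has Lipschitz constant at most $C\|H\|_{C^6}$. The gradient of $f$ does not vanish on the ellipse $\{f=0\}$, so $\operatorname{dist}(z,\Gamma)\le C\sqrt{\Delta(z)}$. The measure $\sigma=\varrho'-\varrho$ is balanced. Therefore

$$\int H\,\mathrm d\sigma=\int\mathcal DH\,\mathrm d\varrho',\qquad|\mathcal DH(z)|\le C\|H\|_{C^6}\sqrt{\Delta(z)}. \tag{B.2}$$

Note that $\mathcal DH(z)$ uses only the values of $H$ at points whose second and fourth components both belong to $\{\omega,\zeta\}$.

We have $J_1(\pi'-\pi_g)=\iint K\,\mathrm d\sigma\otimes\mathrm d\sigma$, where

$$K(z,z')=|\Phi_g(s,\omega)-\Phi_g(s',\omega')|\,|\Psi(t,\zeta)-\Psi(t',\zeta')| .$$

Replace each norm $|v|$ by $(|v|^2+\delta^2)^{1/2}$, with $0<\delta\le1$, to obtain a $C^{12}$ kernel $K_\delta$. Applying (B.2) in each variable gives

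$$\iint K_\delta\,\mathrm d\sigma\otimes\mathrm d\sigma=\iint\mathcal D_z\mathcal D_{z'}K_\delta\,\mathrm d\varrho'\otimes\mathrm d\varrho' .$$

Let $r=r(z,z')$ be the distance between the sets $\{\omega,\zeta\}$ and $\{\omega',\zeta'\}$. It is positive almost everywhere. Fix such a pair $(z,z')$. By the locality noted above, we may multiply $K_\delta$ by smooth cutoffs without changing $\mathcal D_z\mathcal D_{z'}K_\delta$ at this pair. Choose the cutoffs to equal $1$ on the two sets and to confine the second and fourth components of each argument to the $r/3$-neighbourhood of its own set.

On the support of the cutoffs, both norms in $K$ are at least $r/C$. The product therefore has $C^{12}$ norm at most $Cr^{-12}$, uniformly in $\delta$ and $g$. Using the bound in (B.2) twice,

$$|\mathcal D_z\mathcal D_{z'}K_\delta|\le Cr^{-12}\sqrt{\Delta(z)\Delta(z')}\le Cr^{-12}\big(\Delta(z)+\Delta(z')\big).$$

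Under $\varrho'$, each of $\omega'$ and $\zeta'$ is uniform on $[0,1]^{50}$. Hence $\int r(z,z')^{-12}\,\mathrm d\varrho'(z')\le C$ for all $z$. Integrating the last display and letting $\delta\to0$ proves the lemma. ∎
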